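\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\G}{\mathbf{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Optimal rates of spectral convergence]{Optimal rates of spectral convergence under bounded Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honda proved that the eigenvalues of the Hodge Laplacian on one-forms, and of the connection Laplacian on tensor fields, are Gromov-Hausdorff continuous on noncollapsed spaces with bounded Ricci curvature.
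We find the optimal modulus of continuity on the whole class, singular limit spaces included.
The eigenvalues of the Hodge Laplacian are Lipschitz functions of the space.
Those of the connection Laplacian are H\"older continuous with exponent $4/5$, and this exponent is sharp in every dimension $n\ge 2$, even under bounded sectional curvature.
The exponent becomes $1$ for Einstein manifolds.
The main step is an $L^2$-estimate for the difference of two metrics whose distance functions are close, obtained from the geodesic flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the speed at which the spectra of the Hodge Laplacian and of the connection Laplacian converge along Gromov-Hausdorff convergent sequences.
For the Laplacian on functions, convergence of eigenvalues was proved by Fukaya \cite{fu} under bounded sectional curvature, and by Cheeger-Colding \cite{cc3} under a lower Ricci bound.
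For one-forms and tensor fields it was proved by Honda \cite{ho} in the following setting.

Fix $n\ge 2$, $d,v>0$ and $K_1,K_2\in\mathbf{R}$.
We write $\mathcal{M}=\mathcal{M}(n,d,K_1,K_2,v)$ for the class of closed connected Riemannian $n$-manifolds $M$ with
\[K_1\le \Ric_M\le K_2,\qquad \mathrm{diam}\,M\le d,\qquad \vol(M)\ge v,\]
and $\overline{\mathcal{M}}$ for its closure with respect to the Gromov-Hausdorff distance $d_{GH}$.
Each $X\in\overline{\mathcal{M}}$ carries the Hodge Laplacian $\Delta_{H,1}$ on one-forms and the connection Laplacians $\Delta_{C,(r,s)}$ on tensor fields of type $(r,s)$ and $\Delta_{C,k}$ on $k$-forms \cite{gigli,ho}.
By \cite[Theorems 1.1 and 1.2]{ho} their spectra are discrete, and their $l$-th eigenvalues $\lambda^{H,1}_l$, $\lambda_l^{C,(r,s)}$, $\lambda_l^{C,k}$, counted with multiplicity, are continuous functions on $\overline{\mathcal{M}}$.
The proof is by compactness and gives no rate.

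Our main result is the following sharp form of that theorem.

\begin{theorem}[Rates of spectral convergence]\label{main}
For all $X,Y\in\overline{\mathcal{M}}$ and $l\ge1$ the following hold.
\begin{enumerate}
\item[(i)] (Hodge Laplacian)
\[\bigl|\lambda_l^{H,1}(X)-\lambda_l^{H,1}(Y)\bigr|\le C\,d_{GH}(X,Y).\]
\item[(ii)] (Connection Laplacian) For every type $(r,s)$ and every degree $k$,
\begin{align*}
\bigl|\lambda_l^{C,(r,s)}(X)-\lambda_l^{C,(r,s)}(Y)\bigr|&\le C\,d_{GH}(X,Y)^{4/5},\\
\bigl|\lambda_l^{C,k}(X)-\lambda_l^{C,k}(Y)\bigr|&\le C\,d_{GH}(X,Y)^{4/5}.
\end{align*}
\end{enumerate}
The constant $C$ depends only on $n,d,K_1,K_2,v,l$ and, in (ii), on $(r,s)$ or $k$.
\end{theorem}

The exponent in (i) cannot be increased.
Indeed, rescaling the flat torus $\mathbf{T}^n=\mathbf{R}^n/\mathbf{Z}^n$ by $1+t$ moves it by $O(t)$, and changes $\lambda^{H,1}_{n+1}$ from $4\pi^2$ to $4\pi^2(1+t)^{-2}$.
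The exponent in (ii) cannot be increased either.

\begin{theorem}[Sharpness of the exponent $4/5$]\label{sharp}
Let $n\ge2$ and $\kappa>0$.
Consider the connection Laplacian on tensor fields of type $(r,s)$ with $r+s\ge1$, or on $k$-forms with $1\le k\le n-1$, and let $l$ be the rank of the corresponding bundle.
There are smooth metrics $g_t$ on $\mathbf{T}^n$ with $|\mathrm{Sec}_{g_t}|\le\kappa$, converging in $C^1$ to the flat metric $g_0$ as $t\to0$, and constants $c,C>0$, such that
\[d_{GH}\bigl((\mathbf{T}^n,g_t),(\mathbf{T}^n,g_0)\bigr)\le Ct^{5/2},\qquad \lambda_l(g_t)-\lambda_l(g_0)\ge ct^2\]
for all small $t>0$.
\end{theorem}

These examples lie in $\mathcal{M}$ if, for instance, $K_1<0<K_2$, $d>\sqrt n/2$ and $v<1$, and if $\kappa$ is small.
Their Ricci curvature oscillates rapidly, and this is the only cause of the loss from $1$ to $4/5$.

\begin{theorem}[Lipschitz continuity for Einstein manifolds]\label{einstein}
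If $X$ and $Y$ are limits of manifolds in $\mathcal{M}$ with $|\nabla\Ric|\le K_3$, then (ii) of Theorem \ref{main} holds with exponent $1$ in place of $4/5$, with $C$ depending also on $K_3$.
In particular this applies to the Einstein manifolds in $\mathcal{M}$ and to their limits.
\end{theorem}

\subsection{Earlier work}
The results of \cite{ho} have recently been extended, without rates, in two directions.
Honda \cite{ho26} removed the upper Ricci bound in the convergence theorem for $\Delta_{H,1}$.
Under a lower bound of sectional curvature, the positive Hodge spectrum converges in all degrees; see Lebedeva \cite{leb} and also \cite{sec}.

Quantitative comparisons for functions appear in the work of Cerocchi \cite{cer} and, for averaging operators at a fixed scale, of Burago-Ivanov-Kurylev \cite{bik}.
For forms, the closest result we know requires bounded sectional curvature and injectivity radius bounded below.
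In that class Fefferman-Ivanov-Kurylev-Lassas-Narayanan \cite{fikln} construct diffeomorphisms with bi-Lipschitz constant $1+Cd_{GH}^{2/3}$.
Dodziuk's comparison \cite{dod} then gives the exponent $2/3$ for the Hodge Laplacian.
This argument does not apply to $\overline{\mathcal{M}}$, where nearby spaces need not be homeomorphic.
It also does not apply to the connection Laplacian, whose energy involves derivatives of the metric.
Theorem \ref{main} improves the exponent for $\Delta_{H,1}$ even in that smaller class.

We keep the two-sided Ricci bound of \cite{ho} throughout.
We do not obtain a rate in the more general setting of \cite{ho26}; see Section 5.

\subsection{The exponent $4/5$}
Under a curvature bound, a perturbation $h$ of the metric with wavelength $t$ can have amplitude $t^2$.
It changes the connection by about $t$, and so it can change an eigenvalue of the connection Laplacian by $t^2$.
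Distances, however, see only the integrals of $h$ along geodesics.
If the wave fronts of $h$ are curved, these integrals are $O(t^{5/2})$.
This is the example of Theorem \ref{sharp}.

The proof of Theorem \ref{main} shows that no more than this half power of $t$ can be gained.
For this we use ideas from tensor tomography.
It is classical that the X-ray transform is the linearization of the distance \cite{sha}, and sharp stability estimates for it with a shift of half a derivative are known for smooth metrics \cite{as,ps}.
The inequality in Lemma \ref{gk} and the idea of iterating it are due to Guillemin-Kazhdan \cite{gk} and Paternain-Salo-Uhlmann \cite{psu}.
Here we need a nonlinear and local estimate, for metrics with no bound on sectional curvature and with distances known only up to an error.
This is Theorem \ref{local}.

\subsection{The structure of the paper}
In Section 2 we state Theorem \ref{local}, bound the X-ray transform of the difference of two metrics, and pass to a harmonic gauge.
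In Section 3 we complete the proof of Theorem \ref{local} with the $L^2$-estimate of order $\eps^{4/5}$.
In Section 4 we sum the local estimates with the help of Cheeger-Naber's bound on the harmonic radius \cite{cn}, and prove Theorems \ref{main}--\ref{einstein}.
Section 5 contains two questions.

\section{Distances and the geodesic flow}
In Sections 2 and 3, $B_R$ is the Euclidean ball of radius $R$ about the origin of $\mathbf{R}^n$.
The constants $c,C$, and those implicit in $O(\cdot)$, depend only on $n$ and on the Sobolev exponent under consideration.

We call a smooth metric $g$ on $B_{100}$ \textit{admissible} if the coordinate functions are $g$-harmonic and
\[|g-\delta|+|\partial g|\le 10^{-2},\qquad |\Ric_g|\le 1,\]
where $\delta$ is the Euclidean metric and operator norms are used.
Any two points of $B_{40}$ are then joined by a minimizing geodesic, and such geodesics stay in $B_{90}$.
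We use two standard facts.
\begin{enumerate}
\item[(A1)] (Regularity) For every $p<\infty$ we have $\|g\|_{W^{2,p}(B_{95})}\le C$.
If moreover $|\nabla\Ric_g|\le K_3$, then $\|g\|_{W^{3,p}(B_{95})}\le C(n,p,K_3)$.
This follows from the equation $g^{ab}\partial_a\partial_bg_{ij}=-2\Ric_{ij}+Q_{ij}(g,\partial g)$; see \cite{an}.
\item[(A2)] (Pointwise Lipschitz constants) The function
\[\mm_g(x):=1+\sup_{y\in B_{90}\setminus\{x\}}\frac{|\partial g(y)-\partial g(x)|}{|y-x|}\]
satisfies $\|\mm_g\|_{L^4(B_{90})}\le C$.
Indeed, extend $\partial g$ from $B_{95}$ to $\mathbf{R}^n$.
By Morrey's inequality, $\mm_g-1$ is at most $C$ times the $2n$-th root of the maximal function of $|\partial^2g|^{2n}$.
Now apply (A1) and the maximal theorem.
\end{enumerate}

The following is the key result of the paper.

\begin{theorem}[Local comparison of metrics]\label{local}
There is $\eps_0=\eps_0(n)>0$ with the following property.
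Let $g,g'$ be admissible, let $0<\eps\le\eps_0$, and let $\psi:B_{30}\to B_{35}$ be a Borel map with
\[|d_{g'}(\psi(x),\psi(y))-d_g(x,y)|\le\eps\qquad(x,y\in B_{30}).\]
Then there is a smooth embedding $\Phi:B_{20}\to B_{35}$ such that $\tilde g:=\Phi^*g'$ and $h:=\tilde g-g$ satisfy the following.
\begin{enumerate}
\item[(i)] The coordinate functions are $\tilde g$-harmonic, and $\|\Phi\|_{W^{4,p}(B_{20})}\le C$ for every $p<\infty$. Moreover
\[|h|\le C\eps^{1/4},\qquad|\Phi-\psi|\le C\eps^{1/2},\qquad\|\Phi-\psi\|_{L^4(B_{20})}\le C\eps.\]
\item[(ii)] We have $\|h\|_{L^4(B_{19})}^2\le C\eps$. For every tensor field $P$ with compact support in $B_{19}$,
\[\Bigl|\int h_{ij}P^{ij}\,dx\Bigr|\le C\eps\|P\|_{W^{1,4/3}}.\]
\item[(iii)] We have $\|h\|_{L^2(B_{17})}\le C\eps^{4/5}$.
\end{enumerate}
\end{theorem}

We fix $g,g',\psi,\eps$ as in the theorem, and we decrease $\eps_0$ whenever necessary.
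We also fix an even, nonnegative $\eta\in C_c^\infty(B_1)$ with integral one, and put $\eta_s=s^{-n}\eta(\cdot/s)$.

\subsection{Smoothing the approximation}
The first step uses the elementary rigidity of almost isometries of Euclidean space; compare \cite{john}.

\begin{lemma}\label{smooth}
There is a smooth embedding $\Phi_0:B_{28}\to B_{35}$ such that, with $g_0:=\Phi_0^*g'$ and $h_0:=g_0-g$,
\[|\Phi_0-\psi|\le C\eps,\qquad |h_0|\le C\eps^{1/2},\qquad|\partial^2\Phi_0|+|\partial g_0|\le C.\]
In particular $\Phi_0$ distorts distances by at most $C\eps$.
\end{lemma}
\begin{proof}
Put $s=\eps^{1/2}$ and fix $x\in B_{28}$.
On the ball of radius $2s$ about $x$, the distance $d_g$ differs by $O(s^2)$ from the distance of the constant metric $g(x)$.
The same holds for $g'$ on a ball of radius $Cs$ about $\psi(x)$.
By polarization,
\[g'_{\psi(x)}\bigl(\psi(y)-\psi(x),\psi(y')-\psi(x)\bigr)=g_x(y-x,y'-x)+O(\eps s)\]
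whenever $|y-x|,|y'-x|\le2s$.

Let $\{e_i\}$ be a $g_x$-orthonormal basis.
The vectors $(\psi(x+se_i)-\psi(x))/s$ are $g'_{\psi(x)}$-orthonormal up to $O(\eps/s)$.
Let $A_x$ be the linear isometry taking $\{e_i\}$ to their Gram-Schmidt orthonormalization.
Taking $y'=x+se_i$ above gives
\[|\psi(y)-\psi(x)-A_x(y-x)|\le C\eps\qquad(|y-x|\le s).\]
Hence $\Phi_0:=\eta_s*\psi$ satisfies
\[|\Phi_0(x)-\psi(x)|\le C\eps,\quad|\partial\Phi_0(x)-A_x|\le C\eps/s,\quad|\partial^2\Phi_0(x)|\le C\eps/s^2.\]
This gives the stated bounds.
If $\Phi_0(x)=\Phi_0(y)$, then $|x-y|\le C\eps$, and Taylor's formula forces $x=y$.
\end{proof}

\subsection{Integrals along geodesics}
Since sectional curvature is not bounded, even short geodesics may fail to minimize.
The weight $\mm(\gamma)$ in the next lemma accounts for this.

\begin{lemma}[X-ray estimate]\label{xray}
Let $\gamma:[-1,2]\to B_{27}$ be a unit speed $g$-geodesic, and put
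\[\mm(\gamma):=\int_{-1}^2\bigl(\mm_g(\gamma)+\mm_{g'}(\Phi_0\circ\gamma)\bigr)\,dt.\]
Then for every $t\in[0,1]$,
\[\Bigl|\int_0^th_0(\dot\gamma,\dot\gamma)\Bigr|\le C\eps\,\mm(\gamma).\]
\end{lemma}
\begin{proof}
Put $L=c_0/\mm(\gamma)$, where $c_0=c_0(n)$ is small. Note that $L\le c_0$.
If $L^2\le\eps$, the assertion follows from $|h_0|\le C\eps^{1/2}\le C\eps/L$.
So assume $\eps\le L^2$.
Divide $[0,t]$ into at most $C\mm(\gamma)$ intervals of length at most $L$, and shift the parameter on each of them.
It then suffices to prove
\begin{equation}\label{piece}
\Bigl|\int_0^{t_*}h_0(\dot\gamma,\dot\gamma)\Bigr|\le C\eps\qquad(0\le t_*\le L),
\end{equation}
for $\gamma$ defined on $[-L,2L]$ with
\begin{equation}\label{short}
L\int_{-L}^{2L}\bigl(\mm_g(\gamma)+\mm_{g'}(\Phi_0\circ\gamma)\bigr)\le c_0.
\end{equation}

Let $\hat g$ be $g$ or $g'$, and let $E(\sigma)=\int\hat g(\dot\sigma,\dot\sigma)$.
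Suppose that $\sigma:[t_0,t_1]\to B_{90}$ is a $\hat g$-geodesic of speed at most $2$, and that $\sigma+y$ is a Lipschitz curve in $B_{90}$.
Taylor's formula and the geodesic equation give
\begin{equation}\label{taylor}
\begin{split}
E(\sigma+y)&=E(\sigma)+\bigl[2\hat g_\sigma(\dot\sigma,y)\bigr]_{t_0}^{t_1}+\int\hat g_{\sigma+y}(\dot y,\dot y)+R,\\
|R|&\le C\int\Bigl(|y||\dot y|+|y|\max_{0\le\theta\le1}|\partial\hat g(\sigma+\theta y)-\partial\hat g(\sigma)|\Bigr).
\end{split}
\end{equation}

\textit{Step 1: $\gamma$ is a stable minimizer.}
Apply (\ref{taylor}) to $\gamma$ on $[t_0,t_1]\subset[-L,2L]$, with $y$ vanishing at both ends.
We have $\|y\|_\infty^2\le3L\int|\dot y|^2$, and the last integrand in $R$ is at most $\mm_g(\gamma)|y|^2$.
By (\ref{short}), $|R|\le Cc_0\int|\dot y|^2$.
Hence, for small $c_0$,
\begin{equation}\label{stable}
E(\gamma+y)\ge t_1-t_0+\frac12\int|\dot y|^2\ge t_1-t_0+\frac{\|y\|_\infty^2}{6L}.
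\end{equation}
In particular $\gamma$ is minimizing on $[-L,2L]$.

\textit{Step 2: $g'$-minimizers stay near $\Phi_0\circ\gamma$.}
Put $z=\gamma(-L)$ and $u(x)=d_{g'}(\Phi_0(z),\Phi_0(x))$.
Fix $t\in[0,L]$.
Let $\sigma:[-L,t]\to B_{90}$ be a constant speed $g'$-minimizer from $\Phi_0(z)$ to $\Phi_0(\gamma(t))$.
Its speed is $\beta=1+O(\eps/L)$.
Since $L$ is small, $\sigma$ lies in $\Phi_0(B_{28})$.

If $\sigma(\tau)=\Phi_0(x)$, then
\[d_g(z,x)=\tau+L+O(\eps),\qquad d_g(x,\gamma(t))=t-\tau+O(\eps).\]
Parametrize the broken $g$-geodesic from $z$ through $x$ to $\gamma(t)$ with constant speed on $[-L,t]$.
It has energy $t+L+O(\eps)$ and passes through $x$ at time $\tau+O(\eps)$.
By (\ref{stable}), $|x-\gamma(\tau)|\le C(\eps L)^{1/2}$. Thus
\begin{equation}\label{near}
|\sigma(\tau)-\Phi_0(\gamma(\tau))|\le C(\eps L)^{1/2}\qquad(-L\le\tau\le t).
\end{equation}

\textit{Step 3: the final directions are close.}
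Define the $g_0$-unit vector $\zeta$ at $\gamma(t)$ by $d\Phi_0(\zeta)=\dot\sigma(t)/\beta$.
Let $b\in\mathbf{R}^n$ with $|b|\le(\eps L)^{1/2}$, and put
\[b'=\Phi_0(\gamma(t)+b)-\Phi_0(\gamma(t))=d\Phi_0(b)+O(\eps L).\]
Apply (\ref{taylor}) to $\sigma$ with $y(\tau)=\frac{\tau+L}{t+L}b'$.
By (\ref{near}), the last integrand in $R$ is at most $C\eps L\,\mm_{g'}(\Phi_0(\gamma(\tau)))$.
So (\ref{short}) gives
\[E(\sigma+y)\le\beta^2(t+L)+2\beta g_0(\zeta,b)+C\eps.\]
The length of $\sigma+y$ is at most $((t+L)E(\sigma+y))^{1/2}$. Therefore
\[u(\gamma(t)+b)\le u(\gamma(t))+g_0(\zeta,b)+C\eps.\]
The same argument for $\gamma|_{[t,2L]}$ and $g$ gives
\[d_g(\gamma(t)+b,\gamma(2L))\le2L-t-g(\dot\gamma(t),b)+C\eps.\]
Add these two inequalities, and use $u=d_g(z,\cdot)+O(\eps)$ and $d_g(z,\gamma(2L))=3L$.
The triangle inequality yields
\[g(\dot\gamma(t),b)-g_0(\zeta,b)\le C\eps\qquad\text{for all }|b|\le(\eps L)^{1/2}.\]
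Together with $|h_0|\le C\eps^{1/2}$, this shows that $|\zeta-\dot\gamma(t)|^2\le C\eps/L$.

\textit{Step 4: conclusion.}
The function $u\circ\gamma$ is Lipschitz.
Wherever it is differentiable, the first variation formula gives $(u\circ\gamma)'=g_0(\zeta,\dot\gamma)$.
By Step 3,
\[2g_0(\zeta,\dot\gamma)=1+g_0(\dot\gamma,\dot\gamma)-|\zeta-\dot\gamma|_{g_0}^2=2+h_0(\dot\gamma,\dot\gamma)+O(\eps/L).\]
Since $u(\gamma(t_*))-u(\gamma(0))=t_*+O(\eps)$, integration over $[0,t_*]$ gives (\ref{piece}).
\end{proof}

Let $SB_R$ be the unit tangent bundle of $(B_R,g)$ with its Liouville measure, and let $\G$ be the generator of the geodesic flow.
For a symmetric two-tensor $f$ we consider representations
\begin{equation}\label{transport}
f(\xi,\xi)=\G W+e\ \text{ on }SB_R,\qquad\|W\|_{L^4}+\|e\|_{L^4}\le C\eps,
\end{equation}
with smooth functions $W$ and $e$.

\begin{lemma}\label{weak}
The tensor $h_0$ has a representation (\ref{transport}) with $R=24$.
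Moreover, if $f$ satisfies (\ref{transport}) with $R\le24$, then
\[\Bigl|\int f_{ij}P^{ij}dx\Bigr|\le C\eps\|P\|_{W^{1,4/3}}\]
for every $P$ with compact support in $B_R$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the geodesic with initial vector $\xi\in SB_{24}$. Put
\[W_0(\xi)=-\int_0^1(1-t)h_0(\dot\gamma,\dot\gamma)\,dt,\qquad e_0(\xi)=\int_0^1h_0(\dot\gamma,\dot\gamma)\,dt.\]
Integration by parts in $t$ gives $h_0(\xi,\xi)=\G W_0+e_0$.
Lemma \ref{xray} gives $|W_0|+|e_0|\le C\eps\,\mm(\gamma)$.
By (A2) and the invariance of the Liouville measure, $\xi\mapsto\mm(\gamma)$ has norm at most $C$ in $L^4(SB_{24})$.

For the second assertion we may take $P$ symmetric, and use $d\vol_g$ in place of $dx$.
With $P'=P-\frac{\tr P}{n+2}g$ we have
\[\langle f,P\rangle=c(n)\int_{|\xi|=1}f(\xi,\xi)P'(\xi,\xi)\,d\xi.\]
Insert (\ref{transport}).
The assertion follows because $\G$ is skew-adjoint and $\G(P'(\xi,\xi))=(\nabla_\xi P')(\xi,\xi)$.
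\end{proof}

\subsection{The harmonic gauge}
\begin{proof}[Proof of (i) and (ii) of Theorem \ref{local}]
For a metric $\hat g$ put $a(\hat g)=(\det\hat g)^{1/2}\hat g^{-1}$.
The coordinates are $\hat g$-harmonic exactly when $\partial_ia^{ij}(\hat g)=0$.
Fix $\chi\in C_c^\infty(B_{23})$ with $\chi=1$ on $B_{22}$, and solve
\[\partial_i\bigl(a^{ij}(g_0)\partial_jU^k\bigr)=-\partial_i\bigl(\chi\,(a^{ik}(g_0)-a^{ik}(g))\bigr)\ \text{ in }B_{24},\qquad U|_{\partial B_{24}}=0.\]
The coefficients are uniformly elliptic and uniformly Lipschitz.
So the $L^p$-theory gives
\[\|U\|_{W^{1,p}}\le C\eps^{1/2},\qquad\|U\|_{W^{2,p}}\le C\qquad(1<p<\infty).\]
By the Sobolev and Gagliardo-Nirenberg inequalities, $|U|\le C\eps^{1/2}$ and $|\partial U|\le C\eps^{1/4}$.

To improve the bound on $U$, let $F\in L^{4/3}(B_{24})$.
Solve $\partial_i(a^{ij}(g_0)\partial_j\phi)=F$ with zero boundary values, so that $\|\phi\|_{W^{2,4/3}}\le C\|F\|_{L^{4/3}}$. Then
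\[\int U^kF\,dx=\int\chi\,(a^{ik}(g_0)-a^{ik}(g))\,\partial_i\phi\,dx.\]
Here $a(g_0)-a(g)=Da(g)h_0+O(\eps)$.
By Lemma \ref{weak} the right side is $O(\eps\|F\|_{L^{4/3}})$.
Hence
\begin{equation}\label{U}
\|U\|_{L^4}\le C\eps.
\end{equation}

The map $\Theta=\mathrm{id}+U$ embeds $B_{22}$ onto a set containing $B_{21}$, and its components are $g_0$-harmonic on $B_{22}$.
Put $\Phi=\Phi_0\circ\Theta^{-1}$.
The coordinates are harmonic for $\tilde g=\Phi^*g'$, and $\Theta^*\tilde g=g_0$.
The components of $\Phi^{-1}$ are bounded solutions of $g'^{ij}\partial_i\partial_jy=0$ on $\Phi_0(B_{22})$.
By (A1) they satisfy interior $W^{4,p}$-bounds, and therefore so does $\Phi$.
The remaining assertions of (i) follow from Lemma \ref{smooth} and the bounds on $U$.

In particular $\tilde g$ is uniformly Lipschitz on $B_{20}$.
On $B_{19}$, the identity $\Theta^*\tilde g=g_0$ therefore gives
\[h_0(\xi,\xi)=h(\xi,\xi)+2\tilde g(\xi,\partial_\xi U)+O(|U|+|\partial U|^2).\]
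It follows first that $\|h\|_{L^8(B_{19})}\le C\eps^{1/2}$.
Next, regard $U$ as a vector field. Since $g(\xi,\nabla_\xi U)=\G(g(U,\xi))$, we obtain
\[h(\xi,\xi)=\G\bigl(W_0-2g(U,\xi)\bigr)+e_0+O(|U|+|\partial U|^2+|h||\partial U|).\]
By (\ref{U}) and the $L^8$-bounds on $h$ and $\partial U$,
\begin{equation}\label{htransport}
h\text{ has a representation (\ref{transport}) with }R=19.
\end{equation}
Now (ii) follows from Lemma \ref{weak}.
\end{proof}

\section{The $L^2$-estimate of the metrics}
Use the orthonormal frame $e_a=g^{-1/2}\partial_a$ to identify $SB_{20}$ with $B_{20}\times\mathbf{S}^{n-1}$. Then
\[\G=\sum_a\xi_a\nabla_a,\qquad\nabla_a=e_a+\sum_{b,c}\Gamma_{abc}(x)\Omega_{bc},\]
where $\Omega_{bc}=\xi_b\partial_{\xi_c}-\xi_c\partial_{\xi_b}$.
The coefficients $\Gamma_{abc}$ are linear in $\partial g$ and smooth in $g$. Hence
\begin{equation}\label{Gamma}
|\Gamma_{abc}|\le C,\qquad|\Gamma_{abc}(y)-\Gamma_{abc}(x)|\le C\mm_g(x)|y-x|.
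\end{equation}

Let $\mathcal{H}_j\subset L^2(\mathbf{S}^{n-1})$ be the space of spherical harmonics of degree $j$, and write $u=\sum_ju_j$ for the corresponding expansion of a function on $SB_{20}$.
Each $\Omega_{bc}$ preserves $\mathcal{H}_j$ and has norm at most $j$ on it.
Multiplication by $\xi_a$ splits as $A_a^++A_a^-$, where $A_a^\pm:\mathcal{H}_j\to\mathcal{H}_{j\pm1}$ and $(A_a^+)^*=A_a^-$.
Thus $\G=\G_++\G_-$ with $\G_\pm=\sum_aA_a^\pm\nabla_a$.
In this section $\|\cdot\|$ is the $L^2$-norm.

The next inequality comes from \cite{gk,psu}. We include a proof in order to keep track of the curvature term.

\begin{lemma}\label{gk}
Let $j\ge3$, and let $u=u_j$ be smooth with compact support in $SB_{20}$. Then
\[\|\G_-u\|^2\le(1+Cj^{-2})\|\G_+u\|^2+Cj\int_{SB_{20}}|\Rm|\,u^2.\]
\end{lemma}
\begin{proof}
Put $\nu=2j+n-2$.
For a harmonic polynomial $p$ of degree $j$ we have $A_a^-p=\partial_ap/\nu$ and $A_a^+p=\xi_ap-|\xi|^2\partial_ap/\nu$.
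Differentiating the second formula and projecting to $\mathcal{H}_j$ gives
\[(\nu+2)A_b^-A_a^+=\delta_{ab}+\nu A_a^+A_b^--2A_b^+A_a^-\quad\text{on }\mathcal{H}_j.\]
Hence
\[(\nu+2)\|\G_+u\|^2=\|\nabla u\|^2+\nu\sum_{a,b}(A_b^-\nabla_au,A_a^-\nabla_bu)-2\|\G_-u\|^2.\]
Regard $u$ as a section of the bundle with fibre $\mathcal{H}_j$.
The maps $A^\pm$ are parallel, and the curvature of this bundle is at most $Cj|\Rm|$.
After two integrations by parts, the middle sum equals $\|\G_-u\|^2+O(j\int|\Rm|u^2)$. So
\begin{equation}\label{pestov}
(\nu+2)\|\G_+u\|^2\ge\|\nabla u\|^2+(\nu-2)\|\G_-u\|^2-Cj^2\int|\Rm|u^2.
\end{equation}

Define $\pi_\pm:\mathbf{R}^n\otimes\mathcal{H}_j\to\mathcal{H}_{j\pm1}$ by $\pi_\pm((p_a)_a)=\sum_aA_a^\pm p_a$.
Euler's identity, the relation $\sum_a(A_a^+A_a^-+A_a^-A_a^+)=1$, and harmonicity give respectively
\[\pi_+\pi_+^*=\frac{j+1}{\nu+2},\qquad\pi_-\pi_-^*=\frac{j+n-3}{\nu-2},\qquad\pi_-\pi_+^*=0.\]
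Therefore
\[\|\nabla u\|^2\ge\frac{\nu+2}{j+1}\|\G_+u\|^2+\frac{\nu-2}{j+n-3}\|\G_-u\|^2.\]
Insert this in (\ref{pestov}). We obtain the lemma, because the resulting coefficient of $\|\G_+u\|^2$ is
\[\frac{\nu+2}{\nu-2}\cdot\frac{j}{j+1}\cdot\frac{j+n-3}{j+n-2}=1+O(j^{-2}).\qedhere\]
\end{proof}

Differentiating $W$ at scale $r$ costs a factor $r^{-1}$.
The point of the next proposition is that (\ref{transport}) costs only $r^{-1/2}$, modulo a symmetrized derivative.

\begin{proposition}[Gain of half a derivative]\label{half}
Let $f$ satisfy (\ref{transport}).
Assume that $f,W,e$ vanish outside a compact subset of $B_{18}$, and that $\|f\|_{W^{2,2}}\le C$.
Then for every $0<r\le1/4$ there is a smooth one-form $V$ with compact support in $B_{19}$ such that
\[\|V\|\le C\eps,\qquad\|f-\mathrm{Sym}\nabla V\|\le C(\eps r^{-1/2}+r^2).\]
\end{proposition}
\begin{proof}
Put $K=\lceil1/r\rceil$.
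Let $u=\eta_r*W$ and $f^r=\eta_r*(f(\xi,\xi))$, where the convolution is taken in $x$ with $\xi\in\mathbf{S}^{n-1}$ fixed.
The function $f^r$ has components only in degrees $0$ and $2$.
The frame components of $f$ are bounded in $W^{2,2}$ and $\eta$ is even, so
\begin{equation}\label{fr}
\|f^r-f(\xi,\xi)\|\le Cr^2.
\end{equation}

We first show that
\begin{equation}\label{moll}
\G u=f^r+e',\qquad\sum_{j\le2K}\|e'_j\|^2\le C\eps^2.
\end{equation}
Indeed,
\[e'=-\eta_r*e+\sum_a\xi_a[e_a,\eta_r*]W+\sum_{a,b,c}\xi_a[\Gamma_{abc},\eta_r*]\Omega_{bc}W.\]
The first two terms are $O(\eps)$ in $L^2$, the second by Friedrichs' commutator lemma.
In degrees at most $2K$, the last term involves only the $W_j$ with $j\le2K+1$.
By (\ref{Gamma}), the $L^2(\mathbf{S}^{n-1})$-norm at $x$ of this part is at most
\[CrK\,\mm_g(x)\,\bigl(\eta_r*\|W\|_{L^2(\mathbf{S}^{n-1})}\bigr)(x).\]
This is $O(\eps)$ in $L^2$ by (A2) and $\|W\|_{L^4}\le C\eps$, which proves (\ref{moll}).

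For odd $j\ge3$ put
\[\alpha_j=\|\G_-u_j\|,\qquad\beta_j=\|e'_{j+1}\|,\qquad\gamma_j=j\int|\Rm|u_j^2.\]
By (\ref{moll}) and the Cauchy-Schwarz inequality, and by (A1),
\[\sum_{j<2K}\beta_j\le CK^{1/2}\eps,\qquad\sum_{j\le2K}\gamma_j\le CK\|\Rm\|_{L^2}\|u\|_{L^4}^2\le CK\eps^2.\]
Moreover
\[\sum_{j\le2K}\alpha_j^2\le C\bigl(\|\partial_xu\|^2+K^2\|u\|^2\bigr)\le CK^2\eps^2.\]
So there is an odd $J\in[K,2K]$ with $\alpha_J^2\le CK\eps^2$.

The component of degree $j+1\ge4$ in (\ref{moll}) reads $\G_+u_j+\G_-u_{j+2}=e'_{j+1}$.
Hence Lemma \ref{gk} gives
\[\alpha_j^2\le(1+Cj^{-2})(\alpha_{j+2}+\beta_j)^2+C\gamma_j.\]
We iterate this from $j=J-2$ down to $j=3$.
At each step we use $((A+B)^2+\gamma)^{1/2}\le(A^2+\gamma)^{1/2}+B$ for $A,B,\gamma\ge0$.
The product of the factors $1+Cj^{-2}$ converges, so
\[\alpha_3\le C\Bigl(\alpha_J^2+\sum_{j<J}\gamma_j\Bigr)^{1/2}+C\sum_{j<J}\beta_j\le CK^{1/2}\eps.\]

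Finally, the components of degrees $0$ and $2$ in (\ref{moll}) give
\[f^r=\G u_1+\G_-u_3-e'_0-e'_2.\]
Write $u_1(\xi)=V(\xi)$ with a one-form $V$.
Then $\|V\|\le C\eps$ and $\G u_1=(\nabla_\xi V)(\xi)$.
The proposition follows from the bound on $\alpha_3$, (\ref{fr}) and (\ref{moll}).
\end{proof}

\begin{proof}[Proof of (iii) of Theorem \ref{local}]
Fix $\chi\in C_c^\infty(B_{18})$ with $\chi=1$ on $B_{17}$, and put $f=\chi h$.
By (\ref{htransport}),
\[f(\xi,\xi)=\G(\chi W)+\chi e-(\G\chi)W.\]
By (i) and (A1), $\|f\|_{W^{2,2}}\le C$.
Proposition \ref{half} with $r=\eps^{2/5}$ gives $V$ with
\begin{equation}\label{fV}
\|V\|\le C\eps,\qquad\|f-\mathrm{Sym}\nabla V\|\le C\eps^{4/5}.
\end{equation}

It remains to bound $\nabla V$.
The coordinates are harmonic for both $g$ and $\tilde g$, so
\[\int\bigl(a^{ij}(\tilde g)-a^{ij}(g)\bigr)\partial_i(\chi V_j)\,dx=0.\]
Here
\begin{align*}
a^{ij}(\tilde g)-a^{ij}(g)&=-(\det g)^{1/2}\bigl(h^{ij}-\tfrac12(\tr h)g^{ij}\bigr)+O(|h|^2),\\
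\partial_i(\chi V_j)&=\chi\nabla_iV_j+\bigl(\partial_i\chi\,V_j+\chi\Gamma_{ij}^kV_k\bigr).
\end{align*}
By (A1), the last bracket has $W^{1,4/3}$-norm at most $C\|V\|_{W^{1,2}}$.
The two estimates of (ii) therefore give
\[\Bigl|\int\bigl\langle f-\tfrac12(\tr f)g,\nabla V\bigr\rangle\,d\vol_g\Bigr|\le C\eps\|V\|_{W^{1,2}}.\]
On the other hand, integration by parts gives
\[\int\bigl\langle\mathrm{Sym}\nabla V-\tfrac12(\mathrm{div}\,V)g,\nabla V\bigr\rangle\,d\vol_g=\frac12\int\bigl(|\nabla V|^2-\Ric(V,V)\bigr)\,d\vol_g.\]
Together with (\ref{fV}), these show that $\|\nabla V\|^2\le C\eps^{4/5}\|\nabla V\|+C\eps^2$.
Thus $\|\nabla V\|\le C\eps^{4/5}$, and (\ref{fV}) gives $\|f\|\le C\eps^{4/5}$.
\end{proof}

\section{Rates of spectral convergence}
Lowering indices identifies $\Delta_{C,(r,s)}$ with $\Delta_{C,(0,r+s)}$.
So we consider only covariant $q$-tensors and $q$-forms.
We treat three cases together, denoting the operator by $\Delta$, its bilinear form by $\E$, and the exponent by $\alpha$:
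\begin{enumerate}
\item[(H)] the Hodge Laplacian on one-forms, with $\alpha=1$;
\item[(C)] a connection Laplacian, with $\alpha=4/5$;
\item[(E)] a connection Laplacian on manifolds with $|\nabla\Ric|\le K_3$, with $\alpha=1$.
\end{enumerate}
From now on constants may depend on $n,d,K_1,K_2,v,q$, and on $K_3$ in case (E).

For $M\in\mathcal{M}$, the \textit{harmonic radius} $r_h(x)$ is the supremum of those $t\le1$ for which there is a harmonic chart $\kappa:B_t\to M$ with $\kappa(0)=x$ and
\[|\kappa^*g_M-\delta|+t|\partial(\kappa^*g_M)|\le10^{-3}.\]
A different choice of matrix norms changes $r_h$ only by a bounded factor.
We rely on the following known results.
\begin{enumerate}
\item[(B1)] (Volume estimate) We have $\vol\{r_h\le t\}\le Ct^{7/2}$ for $0<t<1$. In particular $\int_Mr_h^{-3}\le C$. See \cite[Theorem 1.8 and the remark following it]{cn}, where every exponent less than $4$ is obtained.
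\item[(B2)] ($\eps$-regularity) There is $\delta_0>0$ such that $r_h(x)\ge t$ whenever $t\le\delta_0$ and the ball of radius $2t$ about $x$ is $\delta_0t$-close to the Euclidean ball of that radius in the pointed Gromov-Hausdorff sense. See \cite{an,cc1} and \cite[Subsection 2.2]{cn}.
\item[(B3)] (Bounds on eigenvalues and eigen-tensors) On $\overline{\mathcal{M}}$, the $l$-th eigenvalue of $\Delta$ is at most $C(l)$, and the number of eigenvalues at most $\Lambda$ is at most $C(\Lambda)$. An eigen-tensor with unit $L^2$-norm and eigenvalue at most $\Lambda$ is bounded pointwise by $C(\Lambda)$. See \cite[Theorems 1.3 and 1.4, Subsection 4.2]{ho}.
\item[(B4)] (Spectral convergence) The $l$-th eigenvalue of $\Delta$ is continuous on $\overline{\mathcal{M}}$. See \cite[Theorems 1.1 and 1.2]{ho}.
\end{enumerate}

\subsection{Comparison of energies}
Put $p=4n$.
We say that a tensor field on a ball is \textit{controlled} if it is bounded by a constant in $W^{2,p}$, or in $W^{3,p}$ in case (E).

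\begin{lemma}\label{energy}
In the setting of Theorem \ref{local}, assume in case (E) that $g$ and $g'$ satisfy $|\nabla\Ric|\le K_3$.
Let $S$ and $T$ be controlled on $B_{20}$, with $T$ supported in $B_2$. Then
\[|(S,T)_{L^2(\tilde g)}-(S,T)_{L^2(g)}|\le C\eps,\qquad|\E_{\tilde g}(S,T)-\E_g(S,T)|\le C\eps^\alpha.\]
\end{lemma}
\begin{proof}
The difference of the integrands in the first inequality is $P\cdot h+O(|h|^2)$, where $P$ is bounded in $W^{1,2}$, and both terms are supported in $B_2$.
So this inequality follows from (ii) of Theorem \ref{local}.

In case (H), the codifferential in harmonic coordinates is $\delta_gS=-g^{ij}\partial_iS_j$, and the same formula holds for $\tilde g$.
The integrand of $\E$ therefore contains no derivative of the metric, and the same argument applies.

In cases (C) and (E), the integrand is a smooth function $\mathcal{L}(g,\partial g,S,\partial S,T,\partial T)$.
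Integrating its derivative along the segment $g+\tau h$, $0\le\tau\le1$, expresses the difference of the integrands as $P_0\cdot h+P_1\cdot\partial h$.
Here $P_0$ and $P_1$ are supported in $B_2$ and bounded in $W^{1,2}$.
After an integration by parts, the integral is at most $C\|h\|_{L^2(B_2)}\le C\eps^{4/5}$ in absolute value.
This settles case (C).

In case (E), $g$ and $\tilde g$ are bounded in $W^{3,p}$.
Expand instead at $\tau=0$.
The difference of the integrands is $P_0\cdot h+P_1\cdot\partial h+O(|h|^2+|\partial h|^2)$, where now $P_0$ and $P_1$ are bounded in $W^{2,2}$.
The linear terms contribute $O(\eps)$ by (ii) of Theorem \ref{local}.
For a cut-off function $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, the same estimate and interpolation give
\[\|\chi h\|_{W^{1,2}}^2\le C\|\chi h\|_{W^{-1,2}}\|\chi h\|_{W^{3,2}}\le C\eps.\qedhere\]
\end{proof}

\subsection{Transplanting eigen-tensors}
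Let $M,N\in\mathcal{M}$ and $\eps=5d_{GH}(M,N)>0$.
Choose a Borel map $\psi:M\to N$ which distorts distances by at most $\eps$ and has $\eps$-dense image.

The ball of radius $2\theta r_h(x)$ about $x$ is $C\theta^2r_h(x)$-close to a Euclidean ball when $\theta$ is small.
So (B2) provides $c_1,C_1>0$ with the following property:
\begin{equation}\label{transfer}
\begin{gathered}
\text{if }d_N(\psi(x),y)\le\eps\text{ and one of }r_h(x),\,r_h(y)\text{ is at least }C_1\eps,\\
\text{then the other is at least }c_1\text{ times as large.}
\end{gathered}
\end{equation}

Fix a sufficiently small $c_2\le10^{-4}$, and define on $M$
\[\rho(x)=c_2\inf_{y\in M}\bigl(r_h(y)+d_M(x,y)\bigr).\]
This function is $c_2$-Lipschitz.
Translating charts shows that $r_h(y)\ge r_h(x)/2$ if $d_M(x,y)\le r_h(x)/3$.
Hence $c_2r_h/3\le\rho\le c_2r_h$.

Choose a maximal disjoint family of balls with centres $x_a$ and radii $\rho_a/10$, where $\rho_a=\rho(x_a)$.
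There are charts $\kappa_a:B_{100}\to M$, centred at $x_a$, for which $\rho_a^{-2}\kappa_a^*g_M$ is admissible.
Put $U_a(R)=\kappa_a(B_R)$.
The sets $U_a(1)$ cover $M$.

Write $a\sim b$ if $U_a(2)\cap U_b(2)\neq\emptyset$.
In that case $0.9\le\rho_a/\rho_b\le1.1$ and $U_b(3)\subset U_a(8)$.
Each $b$ has at most $C$ such neighbours, and (B1) gives
\begin{equation}\label{sum}
\sum_a\rho_a^{n-3}\le C.
\end{equation}
Transition maps between the charts have harmonic components, so they satisfy interior $W^{4,p}$-bounds.
Hence there is a smooth partition of unity $\{\phi_a\}$, with $\mathrm{supp}\,\phi_a\subset U_a(2)$, such that every $\phi_a\circ\kappa_b$ is bounded in $W^{3,p}(B_{20})$.

Fix a sufficiently large $C_2$, and put
\[I=\{a;\ \rho_a\ge C_2\eps\},\qquad I_0=\{b;\ a\in I\text{ for all }a\sim b\},\qquad\eps_a=\eps/\rho_a.\]
Let $a\in I$.
By (\ref{transfer}), there is a chart $\kappa_a':B_{100}\to N$, centred at $\psi(x_a)$, for which $\rho_a^{-2}(\kappa_a')^*g_N$ is admissible.
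Theorem \ref{local} applies to $(\kappa_a')^{-1}\circ\psi\circ\kappa_a$ with $\eps_a$ in place of $\eps$, and gives a map $\Phi_a$.
Put
\[\Psi_a=\kappa_a'\circ\Phi_a\circ\kappa_a^{-1}:U_a(20)\to N.\]
For a smooth tensor field $S$ on $N$, define $S_a=\Psi_a^*S$ and
\[JS=\sum_{a\in I}\phi_aS_a.\]

We read a $q$-tensor $T$ in the chart $\kappa_b$ as $\rho_b^{-q}\kappa_b^*T$, which preserves pointwise norms.
We do the same on $N$.
In these charts the eigenvalue equation is a system with principal part $-g^{ij}\partial_i\partial_j$, with bounded first order coefficients, and with zeroth order coefficients bounded in $L^p$.
In case (E) the lower order coefficients are bounded in $W^{1,p}$.
By (B3) and interior estimates, eigen-tensors with unit $L^2$-norm and eigenvalue at most $\Lambda$ are controlled on $B_{50}$ in every chart, with constants depending on $\Lambda$.
For such an $S$ on $N$, the tensors $S_a$ are controlled on $B_{20}$, by (i) of Theorem \ref{local}.

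\begin{lemma}[Overlaps]\label{overlap}
Let $S$ be a tensor field on $N$ which is controlled on $B_{50}$ in every chart $\kappa_a'$. Let $a,b\in I$ with $a\sim b$.
Then, in the chart $\kappa_b$,
\[\int_{B_2}|S_a-S_b|^2\le C\eps_b,\qquad\Bigl|\int_{B_2}\langle S_a-S_b,P\rangle\Bigr|\le C\eps_b\|P\|_{W^{1,2}}\]
for every $P$ with compact support in $B_2$.
\end{lemma}
\begin{proof}
In the charts $\kappa_b$ and $\kappa_b'$, the maps $\Psi_a$ and $\Psi_b$ become maps $F_a,F_b:B_3\to B_{40}$ which are bounded in $W^{3,p}$.
Both are within $C\eps_b$ of $\psi$ in $L^4$.
So $Z=F_a-F_b$ satisfies
\[\|Z\|_{L^4}\le C\eps_b,\qquad\|\partial Z\|_{L^4}^2\le C\|Z\|_{L^4}\|Z\|_{W^{2,4}}\le C\eps_b.\]
The pull-back $F^*S$ is polynomial in $\partial F$ and linear in $S\circ F$, and $S$ is bounded in $C^1$. Therefore
\[S_a-S_b=Q\cdot\partial Z+O(|Z|+|\partial Z|^2),\]
with $Q$ bounded in $C^1$.
The first estimate follows at once.
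The second follows after one integration by parts.
\end{proof}

\begin{proposition}[Almost intertwining]\label{intertwine}
Let $T$ on $M$ and $S$ on $N$ be eigen-tensors with unit $L^2$-norm and eigenvalues $\lambda,\mu\le\Lambda$. If $\eps\le1$, then
\[|\lambda-\mu|\,|(JS,T)_{L^2(M)}|\le C(\Lambda)\eps^\alpha.\]
\end{proposition}
\begin{proof}
In all three cases,
\[P_a:=\Delta(\phi_aT)-\phi_a\Delta T=(\Delta\phi_a)T-2\nabla_{\nabla\phi_a}T,\]
because the Hodge and connection Laplacians differ by a term of order zero.
We have $\sum_aP_a=0$, and
\[\lambda(JS,T)=\sum_{a\in I}\bigl(\E_M(S_a,\phi_aT)-(S_a,P_a)\bigr).\]
The tensor $S_a$ satisfies the eigenvalue equation, with eigenvalue $\mu$, for the metric $\Psi_a^*g_N$.
After rescaling, the two estimates of Lemma \ref{energy} give
\[\E_M(S_a,\phi_aT)=\mu(\phi_aS_a,T)+O(\rho_a^{n-2}\eps_a^\alpha).\]
Since $\rho_a^{n-2}\eps_a^\alpha\le\eps^\alpha\rho_a^{n-3}$, it follows from (\ref{sum}) that
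\[(\lambda-\mu)(JS,T)=-\sum_b\ \sum_{a\in I,\,a\sim b}(S_a,\phi_bP_a)+O(\eps^\alpha).\]

In the chart $\kappa_b$, the tensor $\rho_b^2\phi_bP_a$ is bounded in $W^{1,2}$.
If $b\in I_0$, then $\sum_{a\sim b}\phi_bP_a=0$.
We may thus replace $S_a$ by $S_a-S_b$ in the inner sum.
By Lemma \ref{overlap}, this sum is $O(\rho_b^{n-2}\eps_b)=O(\eps\rho_b^{n-3})$.
If $b\notin I_0$, then $\rho_b\le2C_2\eps$, and the inner sum is $O(\rho_b^{n-2})=O(\eps\rho_b^{n-3})$.
Summing over $b$ and using (\ref{sum}) completes the proof.
\end{proof}

\begin{proposition}[Nondegeneracy]\label{nondeg}
Let $S$ be a linear combination of the first $l$ eigen-tensors on $N$, with unit $L^2$-norm.
If $\eps\le\eps_1(l)$, then
\[\|JS\|_{L^2(M)}^2\ge c,\qquad\E_M(JS,JS)\le C(l).\]
\end{proposition}
\begin{proof}
By (B3), $S$ is controlled with constants depending on $l$.
Hence $\E_M(JS,JS)\le C(l)\sum_a\rho_a^{n-2}\le C(l)$.

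For $b\in I_0$ we have $JS-S_b=\sum_{a\sim b}\phi_a(S_a-S_b)$ on $U_b(2)$.
By Lemma \ref{overlap},
\[\int_{U_b(2)}|JS-S_b|^2\le C(l)\eps\rho_b^{n-1}.\]
The sets $U_b(2)$ have bounded overlap.
By (i) of Theorem \ref{local}, $\Psi_b$ changes lengths by a factor between $1/2$ and $2$. So
\[\|JS\|_{L^2(M)}^2\ge c\int_{N_0}|S|^2-C(l)\eps,\qquad N_0:=\bigcup_{b\in I_0}\Psi_b(U_b(2)).\]

Let $y\in N$ with $r_h(y)\ge C_3\eps$, where $C_3$ is large.
Choose $x\in M$ with $d_N(\psi(x),y)\le\eps$, and $b$ with $x\in U_b(1)$.
By (\ref{transfer}), $\rho_b\ge cC_3\eps$.
Thus $b\in I_0$, and
\[d_N(y,\Psi_b(x))\le\eps+C\rho_b\eps_b^{1/2}\le\rho_b/10.\]
By lifting paths, $\Psi_b(U_b(2))$ contains the ball of radius $\rho_b/4$ about $\Psi_b(x)$.
Hence $y\in N_0$.
Now (B1) and (B3) give $\int_{N\setminus N_0}|S|^2\le C(l)\eps^{7/2}$, and the lower bound follows.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{einstein}}
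By (B4), it suffices to treat manifolds $M,N\in\mathcal{M}$.
By the upper bound in (B3), we may assume $0<\eps\le\min\{1,\eps_1(l)\}$.
Let $T_j$ and $S_i$ be orthonormal bases of eigen-tensors on $M$ and $N$, with nondecreasing eigenvalues $\lambda_j$ and $\mu_i$.

By counting dimensions, there is $S\in\mathrm{span}\{S_1,\dots,S_l\}$ with unit norm such that $JS$ is orthogonal to $T_1,\dots,T_{l-1}$.
By Proposition \ref{nondeg}, $\|JS\|^2\ge c$ and
\[\sum_{\lambda_j>\Lambda}(JS,T_j)^2\le\frac{\E_M(JS,JS)}{\Lambda}\le\frac c2,\]
where $\Lambda=\Lambda(l)\ge\mu_l$ is a sufficiently large constant.
By (B3), at most $C(l)$ of the $\lambda_j$ are less than or equal to $\Lambda$.
Hence there are $j\ge l$ and $i\le l$ such that
\[\lambda_j\le\Lambda,\qquad|(JS_i,T_j)|\ge c(l)>0.\]
Proposition \ref{intertwine} now gives
\[\lambda_l\le\lambda_j\le\mu_i+C(l)\eps^\alpha\le\mu_l+C(l)\eps^\alpha.\]
Exchanging $M$ and $N$ gives $|\lambda_l-\mu_l|\le C(l)\eps^\alpha$.
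Cases (H) and (C) are Theorem \ref{main}, and case (E) is Theorem \ref{einstein}. \qed

\subsection{Proof of Theorem \ref{sharp}}
Fix a nonzero $\chi\in C_c^\infty(\mathbf{R}^2)$ supported in $\{|x|<1/4\}$, and a small $\kappa'>0$.
Define
\[\varphi(x)=\kappa't^2\chi(x)\cos(|x|^2/t),\]
and extend it periodically to $\mathbf{T}^2$.
On $\mathbf{T}^n=\mathbf{T}^2\times\mathbf{T}^{n-2}$ put
\[g_t=e^{2\varphi}(dx_1^2+dx_2^2)+dx_3^2+\dots+dx_n^2.\]
We have $|\varphi|\le Ct^2$, $|d\varphi|\le Ct$ and $|\partial^2\varphi|\le C\kappa'$.
So $g_t\to g_0$ in $C^1$, and $|\mathrm{Sec}_{g_t}|\le\kappa$ if $\kappa'$ is small.
Moreover
\[d\varphi=-\kappa't\chi\sin(|x|^2/t)\,d|x|^2+O(t^2),\]
so $\|d\varphi\|_{L^2}^2\ge ct^2$ for small $t$.

\textit{Distances.}
Since the metric is a product, it suffices to consider $\mathbf{T}^2$.
Let $\sigma$ be a minimizing geodesic of $g_0$ or of $g_t$.
Lift it to $\mathbf{R}^2$ and parametrize it by Euclidean arc length.
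Its length is bounded, and $|\ddot\sigma|\le\sup|d\varphi|\le Ct$.
It meets boundedly many of the translates $m+\mathrm{supp}\,\chi$ with $m\in\mathbf{Z}^2$.
For each of these,
\[\frac{d^2}{d\tau^2}|\sigma(\tau)-m|^2=2+2\langle\sigma-m,\ddot\sigma\rangle\ge1.\]
Van der Corput's lemma \cite[Chapter VIII, \S1.2]{stein} then gives $|\int\varphi(\sigma)\,d\tau|\le Ct^2\cdot t^{1/2}$.
As $e^\varphi=1+\varphi+O(t^4)$, the lengths of $\sigma$ in the two metrics differ by at most $Ct^{5/2}$.
Applying this to the minimizers of both metrics gives $|d_{g_t}-d_{g_0}|\le Ct^{5/2}$.
This proves the bound on $d_{GH}$.

\textit{Eigenvalues.}
The bundle is trivial and flat for $g_0$, so $\lambda_l(g_0)=0$.
For $g_t$, use the orthonormal frame $e^{-\varphi}\partial_1,e^{-\varphi}\partial_2,\partial_3,\dots,\partial_n$.
The complexified bundle splits orthogonally into $l$ trivial line bundles with connections $d+\sqrt{-1}\,jA$.
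Here $j\in\mathbf{Z}$ depends on the summand, and $A=\partial_1\varphi\,dx_2-\partial_2\varphi\,dx_1$.
By our assumption on $(r,s)$ or $k$, at least one summand has $j\ne0$.

Write a section of one summand as $u=\bar u+u_0$, where $\bar u$ is its mean with respect to $g_0$.
The form $A$ is $g_0$-coclosed, so it is orthogonal to $du_0$.
Using $g_0$-norms, $|A|\le Ct$ and the Poincar\'e inequality, we obtain for small $t$
\begin{align*}
\|du+\sqrt{-1}\,jAu\|^2&\ge\tfrac12\|du_0\|^2+\tfrac12j^2|\bar u|^2\|A\|^2-Ct^2\|u_0\|^2\\
&\ge c\bigl(\|u_0\|^2+j^2t^2|\bar u|^2\bigr).
\end{align*}
The corresponding norms for $g_t$ are comparable to these.
Consider the sections whose components with $j=0$ all have mean zero.
They form a subspace of codimension less than $l$, on which the Rayleigh quotient is at least $ct^2$.
By the min-max principle, $\lambda_l(g_t)\ge ct^2$. \qed

\section{Questions}
The upper Ricci bound enters our proof through the $W^{2,p}$-bounds (A1) and the estimates (B1) and (B2) on the harmonic radius.
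By \cite{ho26}, it is not needed for the convergence of $\lambda^{H,1}_l$ itself.
We have not been able to settle the following.
\begin{enumerate}
\item[\textbf{(Q5.1)}] Does (i) of Theorem \ref{main} hold under a lower Ricci bound, an upper diameter bound and a lower volume bound only?
\end{enumerate}
We have also made no attempt to track the dependence on $l$.
\begin{enumerate}
\item[\textbf{(Q5.2)}] What is the optimal growth, as $l\to\infty$, of the constants in Theorem \ref{main}?
\end{enumerate}

\end{document}
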